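# AFFINELY INVARIANT SEARCH WITH ELLIPSOIDALLY SYMMETRIC OBJECTIVES: THE NELDER–MEAD METHOD CAN FAIL ON STRICTLY CONVEX QUADRATICS

Claude

*Autonomous unpublished manuscript*

When a criterion (e.g., a residual sum of squares) is to be minimized without derivatives, one of the most common choices is the Nelder–Mead simplex method. A long-standing question is whether this method must find the minimizer of a strictly convex quadratic. This paper shows that it need not. With the standard coefficients, in each dimension from 20 to 44, and for every strictly convex quadratic, every point other than the minimizer is the limit of a run started from a nondegenerate simplex. The argument uses affine invariance to reach a canonical form, and then separates the behavior of the method along and orthogonal to a discriminant, as Rubin and Stuart [*Ann. Statist.* **34** (2006) 1814–1826] did for matching. Extensions are given to other coefficients in every dimension above one, to general smooth objectives, and to strictly convex polynomials in every dimension above 61.

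**1. Background.** Many statistical and scientific computations end with the minimization of a function $f$ of $n$ real variables (e.g., a negative log-likelihood). The method of Nelder and Mead [8] does this using only comparisons of function values, and it is the default in widely used software (e.g., `optim` in R and `fminsearch` in MATLAB). The simplest guarantee one could ask of it is convergence to the minimizer when $f$ is a strictly convex quadratic. Here we show that this guarantee is false.

We use the formulation of Lagarias, Reeds, Wright and Wright [6]. The method keeps a simplex with $N=n+1$ vertices, which is initially nondegenerate, that is, not contained in a hyperplane. Let $X_w$ be the worst vertex and $C$ the centroid of the others. Let $f_b\le f_s\le f_w$ be the best, second worst and worst values. Each iteration evaluates the reflected point $R=C+\rho(C-X_w)$ and replaces $X_w$ as follows.

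(i) If $f(R)<f_s$, the replacement is $R$, unless $f(R)<f_b$ and the expanded point $C+\rho\chi(C-X_w)$ is better still, in which case it is the expanded point.

(ii) If $f_s\le f(R)<f_w$, the replacement is the "outside contraction" $C+\rho\gamma(C-X_w)$, provided that its value is at most $f(R)$.

(iii) If $f(R)\ge f_w$, the replacement is the "inside contraction" $C-\gamma(C-X_w)$, provided that its value is below $f_w$.

If a contraction is refused, the simplex is shrunk toward its best vertex by a factor $\sigma$. The coefficients satisfy $\rho>0$, $\chi>\max(1,\rho)$ and $0<\gamma,\sigma<1$. The standard choice is $(\rho,\chi,\gamma,\sigma)=(1,2,\frac12,\frac12)$.

For strictly convex functions with bounded level sets, the standard method converges to the minimizer when $n=1$, and its simplices have diameters tending to zero when $n=2$ [6]. The same paper left convergence to the minimizer open for quadratics, even in the plane. McKinnon [7] constructed strictly convex functions of two variables on which the method converges to a nonstationary point. His functions have at most three continuous derivatives, and those with two have a singular Hessian at the limit. He also showed that his mechanism cannot operate for smoother functions. In the other direction, Lagarias, Poonen and Wright [5] proved that, in the plane, the method without expansions converges to the minimizer of every $C^2$ function with positive definite Hessian and bounded level sets.

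In higher dimensions, Torczon [11] reported numerical stalling on the sum of squares. Han and Neumann [3] studied the slowing of the method on that function when one vertex is already the minimizer; see also [4]. Gao and Han [2] proposed the dimension-dependent coefficients $(1,\,1+2/n,\,3/4-1/(2n),\,1-1/n)$, and Galántai [1] studied convergence of the simplices through infinite matrix products. Wright [12] reviews the open questions. We know of no earlier proof of failure for a strictly convex quadratic, or for any $C^2$ function with positive definite Hessian, in any dimension.

In this paper we give such a proof (Theorem 4.1). The starting point comes from the theory of matched sampling. Rubin and Thomas [10] and Rubin and Stuart [9] analyze an affinely invariant procedure by putting an ellipsoidal problem in canonical form. One direction, the discriminant, is then special, and there is rotational symmetry orthogonal to it. The Nelder–Mead method is also affinely invariant [6]. We use the rotational symmetry to let its vertices spiral around the discriminant, while their spread along the discriminant vanishes too fast to affect any comparison.

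Describing a run by a linear recurrence, with a quickly decaying solution in the direction of the gradient, is McKinnon's idea [7]. Characteristic polynomials of repeated contractions appear in [3, 4]. In those papers the best vertex stays fixed, whereas here every vertex is replaced in turn. Our running example is a full-rank least squares fit with 32 coefficients.

**2. Ellipsoidally symmetric objectives and their canonical form.** Every trial point is an affine combination of the vertices, and every decision is a comparison of values. Hence an invertible affine map $A$ carries a run for $f$ to a run for $f\circ A^{-1}$, and a strictly increasing transformation of $f$ leaves a run unchanged.

DEFINITION. An objective is "ellipsoidally symmetric" if
$$f(X)=g\{(X-\mu)'\Sigma^{-1}(X-\mu)\},$$
where $\Sigma$ is positive definite and $g$ is strictly increasing.

Every strictly convex quadratic has this form, and $\mu$ is its minimizer. Fix any $X_*\ne\mu$. We can choose affine coordinates $X=(Z,W)\in\mathbb R\times\mathbb R^{n-1}$ in which $X_*$ is the origin, $\mu=(-1,0)$, and the quadratic form is proportional to $(1+Z)^2+|W|^2$. The coordinate $Z$ is a multiple of $(X_*-\mu)'\Sigma^{-1}(X-X_*)$, the linear discriminant between $X_*$ and $\mu$. Without loss of generality, then, $f=2Z+Z^2+|W|^2$. The only property of this canonical form that we need is
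$$f(Z,W)=|W|^2+O(|Z|)+o(|W|^2)\qquad\text{as }(Z,W)\to0.\tag{1}$$

Now put $\theta=\rho\gamma$, and assume throughout that $n\ge2$ and $0<\theta<1$. Consider a sequence satisfying
$$X_{k+N}=(1+\theta)C_k-\theta X_k,\qquad C_k=(X_{k+1}+\cdots+X_{k+n})/n,\tag{2}$$
and let $R_k=(1+\rho)C_k-\rho X_k$. Suppose that
$$f(X_{k+1})<f(R_k)<f(X_k)\qquad\text{for all }k\ge0.\tag{3}$$
Then $f(X_k)$ is strictly decreasing, so $X_k$ and $X_{k+1}$ are the worst and second worst of $X_k,\ldots,X_{k+n}$. Case (ii) applies, and the contraction $X_{k+N}$ is accepted because $f(X_{k+N})<f(X_{k+1})<f(R_k)$. Thus a sequence satisfying (2) and (3) is the Nelder–Mead run started from $X_0,\ldots,X_n$. No ties arise, and $\chi$ and $\sigma$ play no role.

**3. Results of repeated outside contraction.** Write
$$c(\lambda)=(\lambda+\cdots+\lambda^n)/n,\qquad r(\lambda)=(1+\rho)c(\lambda)-\rho.$$
The characteristic polynomial of (2) is
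$$\lambda^N-(1+\theta)c(\lambda)+\theta=(\lambda-1)Q(\lambda),\tag{4}$$
where $Q$ is monic of degree $n$ and $Q(0)=-\theta$. By a "root" we mean a root of $Q$, and a root of largest modulus is called "dominant." If a coordinate of $X_k$ equals $\lambda^k$, the same coordinate of $R_k$ equals $r(\lambda)\lambda^k$.

Let
$$\kappa=\frac{1-\theta}{1+\theta},\qquad h=\frac{\kappa n}{N}.$$
With $\omega$ ranging over the $N$th roots of unity other than 1, partial fractions and (4) give
$$\begin{aligned}\frac1n\sum_\omega\frac{\omega+\lambda}{\omega-\lambda}-\kappa&=\frac Nn\left\{\frac{1+\lambda^N}{1-\lambda^N}-\frac{1+\lambda}{N(1-\lambda)}-h\right\}\\&=-\frac{(1+\kappa)Q(\lambda)}{1+\lambda+\cdots+\lambda^n}.\end{aligned}\tag{5}$$
The first expression has a pole at each $\omega$, so no $\omega$ is a root. On writing $\lambda=e^{-2u/N}$, the equation for the roots becomes
$$b(u)=h,\qquad\text{where }b(u)=\coth u-\eta,\quad\eta=N^{-1}\coth(u/N).\tag{6}$$

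LEMMA 3.1. *The $n$ roots are simple and satisfy $0<|\lambda|<1$. Exactly one of them, $\lambda_*$, is positive. Every dominant root $\lambda$ satisfies $\lambda_*<|\lambda|^2$.*

PROOF. The real part of each summand in (5) has the sign of $1-|\lambda|$. Since $\kappa>0$ and $Q(0)\neq0$, every root has $0<|\lambda|<1$. For real $u>0$,
$$b'(u)=\{N\sinh(u/N)\}^{-2}-(\sinh u)^{-2},$$
and therefore
$$0<b'(u)\le u^{-2}-(\sinh u)^{-2}\le\tfrac13.\tag{7}$$
Thus $b$ increases from 0 to $n/N>h$. There is exactly one positive root, $\lambda_*=e^{-2u_*/N}$, and it is simple.

At any root, $\coth u=\eta+h$, so $b'(u)=1-N^{-2}-h^2-2h\eta$. If $\lambda$ is not real, then neither is $\eta$, and $b'(u)\ne0$. If $\lambda<0$, then $0<\eta<1/N$, and $b'(u)>1-(h+1/N)^2>0$. Hence all roots are simple.

For the last claim, let $\phi(t)=\coth(u_*/t)$ for $t>0$. Then $\phi'(t)=u_*^{-1}(v/\sinh v)^2$ with $v=u_*/t$, so $\phi$ is strictly convex. Because $N>2$,
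$$\kappa=\frac Nn\,b(u_*)=\phi(1)-\frac{\phi(N)-\phi(1)}{N-1}<2\phi(1)-\phi(2)=\tanh(u_*/2).$$
This inequality says that $\theta>e^{-u_*}=\lambda_*^{N/2}$. The moduli of the other $n-1$ roots have product $\theta/\lambda_*>\lambda_*^{(n-1)/2}$, so at least one of them exceeds $\lambda_*^{1/2}$. □

The objective is of first order in $Z$ but of second order in $W$. The inequality $\lambda_*<|\lambda|^2$ is what allows $W$ to decide every comparison nonetheless.

THEOREM 3.1. *Suppose that a dominant root $\lambda$ satisfies*
$$|\lambda|<|r(\lambda)|<1.\tag{8}$$
*Then, for every ellipsoidally symmetric objective and every $X_*\ne\mu$, there is a nondegenerate simplex from which the Nelder–Mead method makes only outside contractions and all vertices converge to $X_*$.*

PROOF. Use the canonical form. From the roots other than $\lambda_*$, $\lambda$ and $\bar\lambda$, take each real root and one member of each conjugate pair, and let $V_k$ list their $k$th powers. Regard the powers of a nonreal root as points of $\mathbb R^2$. For $\varepsilon>0$, define $X_k=(Z_k,W_k)\in\mathbb R^n$ by
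$$Z_k=\varepsilon^3\lambda_*^k,\qquad W_k=(\varepsilon\lambda^k,\ \varepsilon^2V_k).\tag{9}$$
This sequence satisfies (2) and tends to the origin.

The polynomial (4) has $N$ distinct zeros, so their Vandermonde matrix is nonsingular. The matrix with rows $(1,X_k')$, $k=0,\ldots,n$, is obtained from it by invertible column operations. Hence $X_0,\ldots,X_n$ form a nondegenerate simplex.

By Lemma 3.1, $|Z_k|\le\varepsilon^3|\lambda|^{2k}$, and by dominance, $|V_k|^2\le n|\lambda|^{2k}$. The corresponding parts of $R_k$ obey the same bounds up to a constant that depends on neither $k$ nor $\varepsilon$. It follows from (1) that, as $\varepsilon\to0$,
$$\frac{f(X_k)}{\varepsilon^2|\lambda|^{2k}}\to1,\qquad\frac{f(R_k)}{\varepsilon^2|\lambda|^{2k}}\to|r(\lambda)|^2,\qquad\frac{f(X_{k+1})}{\varepsilon^2|\lambda|^{2k}}\to|\lambda|^2,$$
uniformly in $k\ge0$. By (8), condition (3) holds for all sufficiently small $\varepsilon$. □

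To check (8), let $\zeta=c(\lambda)/\{1-c(\lambda)\}$. At a root, (4) gives $1-\lambda^N=(1+\theta)\{1-c(\lambda)\}$. Thus $\zeta$ is finite and $\coth u=(1+\kappa)\zeta+\kappa$. Together with (6), this yields
$$\zeta=\frac{\eta-\kappa/N}{1+\kappa},\qquad r(\lambda)=\frac{\zeta-\rho}{\zeta+1}.\tag{10}$$

COROLLARY 3.1. *For every $n\ge2$ and $0<\theta<1$, there is a nonempty open interval of values $\rho>\theta$ for which the conclusion of Theorem 3.1 holds with $\gamma=\theta/\rho$. Its right endpoint can be taken to be $1+2\operatorname{Re}\zeta$, evaluated at a dominant root.*

PROOF. The roots depend only on $n$ and $\theta$. By (10), for $\rho>0$ we have $|r(\lambda)|<1$ exactly when $\rho<1+2\operatorname{Re}\zeta$. At $\rho=\theta$ we have $|r(\lambda)|=|\lambda|^N<1$, so this endpoint exceeds $\theta$. As $\rho$ increases to the endpoint, $|r(\lambda)|$ tends to 1 and so eventually exceeds $|\lambda|$. □

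For example, when $n=2$ and $\theta=\frac12$, the roots are $(-1\pm\sqrt{33})/8$. With $\rho=\frac45$ and $\gamma=\frac58$, we have $|\lambda|\approx0.843$ and $|r(\lambda)|\approx0.919$. That version of the method can therefore fail on the sum of two squares.

**4. Failure with the standard coefficients.** It remains to show that $\rho=1$ can satisfy (8), which requires locating the roots. In this section $n\ge20$ and $\frac12\le\theta<1$, so that $N\ge21$ and $h<\kappa\le\frac13$. Up to conjugation, each root other than $\lambda_*$ corresponds to
$$u=x+iy,\qquad x>0,\quad0<y\le N\pi/2.$$
Dominant roots are those with the smallest $x$. Write
$$\eta=p-iq,\qquad s=p+h,\qquad M=|\eta|^2+N^{-2}.$$
Then $p>0$, $q\ge0$ and $\coth u=s-iq$.

LEMMA 4.1. *No root has $0<y\le\pi$. For each integer $j\ge1$ with $j+1<N/2$, exactly one root has $j\pi<y<(j+1)\pi$.*

PROOF. Let $\theta$ increase to 1; identity (5) remains valid at $\theta=1$. No root is ever zero. Nor does a root ever lie on the ray from the origin through a nonreal $\omega$. Indeed, $\omega$ itself is not a root, and elsewhere on the ray $\lambda^N$ is real while $(1+\lambda)/(1-\lambda)$ is not, so the middle expression in (5) is nonzero. The number of roots in a sector bounded by two such rays is therefore constant.

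At $\theta=1$ we have $\kappa=0$. For $\lambda=e^{it}$, the first expression in (5) is then $(i/n)\sum_\omega\cot\{(t-\arg\omega)/2\}$. It vanishes somewhere on each of the $n$ arcs between consecutive poles, so each arc contains exactly one root. Returning to the given $\theta$, the sector $|\arg\lambda|<2\pi/N$ contains only $\lambda_*$, and each of the other sectors in the statement contains one root. □

We next record four relations. Taking moduli in $e^{-2v}=(\coth v-1)/(\coth v+1)$, for $v=u/N$ and $v=u$, gives
$$\tanh\frac{2x}N=\frac{2p}{NM},\qquad\tanh2x=\frac{2s}{1+s^2+q^2}.\tag{11}$$
In particular, $p\le xM$, and $\tanh x\le s$ when $s<1$. Since $s^2+q^2=h^2+2hp+M-N^{-2}$, eliminating $M$ from (11) gives
$$2h\coth2x=1-N^{-2}+h^2+2p\{h-b(2x)\}.\tag{12}$$
Taking arguments instead of moduli for $v=u$ shows that, when $s^2+q^2<1$,
$$y=(j+\tfrac12)\pi-\tfrac12\arctan\frac{2q}{1-s^2-q^2},\qquad j=\lfloor y/\pi\rfloor.\tag{13}$$
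Finally, $M=2N^{-2}\{1-\cos(2y/N)/\cosh(2x/N)\}^{-1}$. Because $(\sin t)^{-2}\le t^{-2}+0.35$ for $0<t\le0.4$, it follows that
$$M\le\{N\sin(y_0/N)\}^{-2}\le y_0^{-2}+0.35N^{-2}\qquad\text{if }0<y_0\le\min(y,\,0.4N).\tag{14}$$

LEMMA 4.2. *The roots other than $\lambda_*$ have the following properties.*

(a) *$(j+\frac12)\pi-0.26\le y\le(j+\frac12)\pi$, where $j=\lfloor y/\pi\rfloor\ge1$. In particular, $y\ge4.45$.*

(b) *$h<x\le1.21h$, $x<\operatorname{artanh}\kappa$, and $p\le0.054x\le0.066h$.*

(c) *If two such roots have $x\le\tilde x$, then $p\ge\tilde p$.*

PROOF. Lemma 4.1 and (14) with $y_0=\pi$ give $M\le0.103$, so $p,q\le0.321$. Applying the two consequences of (11) in turn, we obtain
$$s<0.655,\qquad x<0.79,\qquad p<0.0814,\qquad s<0.415.$$
On this last range $\operatorname{artanh}s\le1.07s$. Thus $x\le1.07(h+0.103x)$, which gives $x\le1.21h$, $p\le h/8$ and $s\le0.375$. The fraction in (13) is then below $0.85<\tan0.71$, so $y\ge4.35$.

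Now use (14) with $y_0=4.35$. It gives $M\le0.054$, and hence
$$p\le0.054x\le0.066h,\qquad s\le0.356,\qquad q\le0.233.$$
The fraction in (13) is now below $0.57<\tan0.52$, which proves (a).

By (7), $0<b(2x)\le2x/3<h$. Therefore (12) gives
$$1-N^{-2}+h^2<2h\coth2x\le1-N^{-2}+1.132h^2.\tag{15}$$
Since $2h\coth2h\ge1+\frac43h^2-\frac{16}{45}h^4\ge1+1.29h^2$, the upper bound implies $x>h$. Substituting $h=\kappa n/N$ in the lower bound gives
$$2\kappa\coth2x>1+\kappa^2+(1-\kappa^2)/N>1+\kappa^2,$$
so $\tanh x<\kappa$. This proves (b).

For (c), suppose that $x\le\tilde x$ and $p<\tilde p$. Subtracting the two instances of (12), and using $h>b(2x)$ and (7), we find
$$2h(\coth2x-\coth2\tilde x)<2\tilde p\{b(2\tilde x)-b(2x)\}\le\tfrac43\tilde p\,(\tilde x-x).$$
By (b), $2\tilde x<\log2$, so $\sinh2\tilde x<1$ and the left side is at least $4h(\tilde x-x)$. Since $\tilde p\le0.066h$, this is a contradiction. □

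LEMMA 4.3. *Let $\rho=1$, and let $\lambda\ne\lambda_*$ be a root.*

(a) *$|r(\lambda)|<1$ if and only if $Np>\kappa$. Moreover, $p\ge x/(x^2+y^2)$, and $Np>\kappa$ whenever $n>h^2+y^2$.*

(b) *If $Np>\kappa$ and*
$$NM<1+\kappa+\kappa/\operatorname{artanh}\kappa,\tag{16}$$
*then $|r(\lambda)|>|\lambda|$. The right side of (16) always exceeds 2, and it exceeds 2.295 when $\theta=\frac12$.*

PROOF. The equivalence in (a) follows from (10). In the partial fraction expansion $\eta=\sum_{m\in\mathbb Z}(u-i\pi Nm)^{-1}$, every term has positive real part. Keeping only $m=0$, and using $h<x<y$, gives
$$Np\ge\frac{Nx}{x^2+y^2}\ge\frac{Nh}{h^2+y^2}=\frac{\kappa n}{h^2+y^2}.$$

For (b), equations (10) and (11) give
$$\frac{1-|r|^2}{1+|r|^2}=\frac{2\operatorname{Re}\zeta}{1+|\zeta|^2}\le\frac{2(p-\kappa/N)}{1+\kappa},\qquad\frac{1-|\lambda|^2}{1+|\lambda|^2}=\frac{2p}{NM}.$$
Hence $|r|>|\lambda|$ if $NM<1+\kappa+\kappa M/p$. This follows from (16), because $M/p\ge1/x>1/\operatorname{artanh}\kappa$. Finally, $\kappa/\operatorname{artanh}\kappa\ge1-\kappa^2$, and at $\kappa=\frac13$ the right side of (16) equals $\frac43+2/(3\log2)>2.295$. □

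THEOREM 4.1. *Suppose that $\rho=1$ and that either*

(a) *$\gamma=\frac12$ and $20\le n\le44$, or*

(b) *$\frac12\le\gamma<1$ and $21\le n\le38$.*

*Then (8) holds. Consequently, for every strictly convex quadratic on $\mathbb R^n$, or any other ellipsoidally symmetric objective, every point other than the minimizer is the limit of a Nelder–Mead run started from a nondegenerate simplex.*

PROOF. Here $\theta=\gamma$. First consider the root with $j=1$ provided by Lemma 4.1. By Lemma 4.2, it has $y\le3\pi/2$, $x<0.347$ and $p\le0.022$. Thus
$$|\eta|^2\ge\frac{\cos^2(y/N)}{N^2\sinh^2(x/N)+y^2}\ge\frac{0.949}{22.34}>0.042,$$
and so $q>0.2$. By (13), $y\le3\pi/2-\frac12\arctan0.4<4.523$. Hence $h^2+y^2<21$, and Lemma 4.3(a) gives $Np>\kappa$ whenever $n\ge21$.

If $n=20$ and $\theta=\frac12$, then $h=20/63$ and $s^2+q^2>0.14$. Now (13) gives $y<4.495$, so $y^2<20.21$. Also, (15) gives $\tanh2x>0.571$, so $x>0.324$. Therefore
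$$Np\ge\frac{21(0.324)}{0.324^2+20.21}>0.334>\kappa$$
in this case too.

By Lemma 4.2(c), a dominant root has a value of $p$ at least as large as the root just considered. It therefore also satisfies $Np>\kappa$, and so $|r(\lambda)|<1$.

For the other inequality in (8), apply (14) to the dominant root with $y_0=4.45$:
$$NM\le N/4.45^2+0.35/N.$$
The right side is below 1.98 for $21\le N\le39$ and below 2.281 for $21\le N\le45$. Thus (16) holds in both cases, and (8) follows from Lemma 4.3(b). Theorem 3.1 completes the proof. □

Case (a) includes the standard method, and case (b) includes the coefficients of Gao and Han [2]. Because the runs contain no expansions, the theorem also shows that the planar convergence theorem of [5] does not extend to all dimensions.

In the least squares example, with $n=32$ and the standard coefficients, the dominant roots are approximately $0.944\pm0.262i$, and
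$$\lambda_*\approx0.939,\qquad|\lambda|^2\approx0.960,\qquad|r(\lambda)|^2\approx0.981.$$
These values are illustrative and are not used in the proofs. Each iteration turns the leading component of $W$ by about 15.5 degrees and finds a smaller residual sum of squares than any found before. Yet the limit can be any prescribed wrong vector of coefficients.

COROLLARY 4.1. *Under the conditions of Theorem 4.1, for every nondegenerate starting simplex there is a strictly convex quadratic on which the method converges to a point other than the minimizer.*

PROOF. An invertible affine map carries a simplex from Theorem 4.1 to the given simplex. It carries the quadratic and the run along with it. □

Thus no choice of starting simplex made without reference to the objective (e.g., a regular simplex) rules out failure.

COROLLARY 4.2. *For every $n\ge20$, there is a $\rho\in(1,1.03)$ for which the conclusion of Theorem 3.1 holds with $\gamma=1/(2\rho)$.*

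PROOF. Take $\theta=\frac12$. The proof that a dominant root has $Np>\kappa$ used no upper bound on $n$. By (10) and Lemma 4.2(b), $0<2\operatorname{Re}\zeta<\frac32p<0.03$. Now apply Corollary 3.1. □

**5. Objectives that are only locally ellipsoidal.** The proof of Theorem 3.1 used ellipsoidal symmetry only through (1). That condition asks for symmetry only orthogonal to the discriminant, and only to second order. For a general smooth objective, the gradient can take the place of the discriminant.

THEOREM 5.1. *Suppose that a dominant root satisfies (8), as it does under the conditions of Theorem 4.1. Let $f$ be $C^2$ near $X_*$, with $\nabla f(X_*)\ne0$. Suppose that the Hessian at $X_*$ is positive definite on the hyperplane orthogonal to $\nabla f(X_*)$. Then every neighborhood of $X_*$ contains a nondegenerate simplex from which the method converges to $X_*$.*

PROOF. Move $X_*$ to the origin, subtract $f(X_*)$, and let $Z=\nabla f(X_*)'X$. Choose the remaining linear coordinates $W$ so that the Hessian on $\{Z=0\}$ is $2I$. Then $f(0,W)=|W|^2+o(|W|^2)$ and $f(Z,W)-f(0,W)=O(|Z|)$. Thus (1) holds, and the proof of Theorem 3.1 applies for all small $\varepsilon$. □

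For example, let $-f$ be the density of a finite mixture of normal distributions with proportional covariance matrices and collinear centers, as in [9]. A search for its mode can then converge to any nonstationary point on the line of centers. The next corollary shows that the difficulty is much more general.

COROLLARY 5.1. *Under the conditions of Theorem 4.1, let $f$ be any $C^2$ function on $\mathbb R^n$ that has a strict local minimizer or tends to infinity with $|X|$. Then there is a nondegenerate simplex from which the method converges to a nonstationary point of $f$.*

PROOF. In either case there is a closed ball on whose boundary $f$ exceeds its value at the center. Choose a point $a$ outside this ball. For small $t>0$, the minimum of $f(X)-t|X-a|^2$ over the ball is attained at an interior point $X_*$. There $\nabla f(X_*)=2t(X_*-a)\ne0$, and the Hessian of $f$ is at least $2tI$. Theorem 5.1 applies. □

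**6. Higher dimensions with two special coordinates.** For large $n$, our bounds no longer give (8) for a dominant root with the standard coefficients. They do give it for another root. We can use that root if the objective treats two coordinates of $W$ differently from the rest. Write $W=(W^{(s)},W^{(r)})\in\mathbb R^2\times\mathbb R^{n-3}$.

THEOREM 6.1. *For every $n\ge62$, there is a nondegenerate simplex from which the standard method, applied to the strictly convex polynomial*
$$f=(1+Z)^2+|W^{(s)}|^2+|W^{(r)}|^4,$$
*converges to the origin, which is not stationary.*

PROOF. Let $j$ be the largest integer for which $Y=(j+\frac12)\pi$ satisfies $Y^2+\frac19<n$. Then $j\ge2$, $j+1<N/2$ and $N\le(Y+\pi)^2+\frac{10}9$. Let $\lambda$ be the nonreal root that Lemma 4.1 assigns to $j$. By Lemma 4.2(a), $Y-0.26\le y\le Y$, so Lemma 4.3(a) gives $|r(\lambda)|<1$. Also, by (14),
$$NM\le\frac{(Y+\pi)^2+10/9}{(Y-0.26)^2}+\frac{0.35}{63}<2.13,$$
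because the first fraction decreases in $Y\ge5\pi/2$. Lemma 4.3(b) gives $|r(\lambda)|>|\lambda|$.

Use the sequence (9) with this $\lambda$, taking $W_k^{(s)}=\varepsilon\lambda^k$ and $W_k^{(r)}=\varepsilon^2V_k$. By Lemma 4.2(b), every root $\nu\ne\lambda_*$ satisfies
$$|\nu|^2<e^{-4h/N}<e^{-2x/N}=|\lambda|.$$
Hence $|V_k|^4\le n^2|\lambda|^{2k}$. Moreover, $b(2x)<h=b(u_*)$ implies $\lambda_*<|\lambda|^2$. The three uniform limits in the proof of Theorem 3.1 therefore hold for $f-1$, and (3) follows for small $\varepsilon$. □

**7. Discussion.** The standard Nelder–Mead method does not have a convergence guarantee on strictly convex quadratics. In dimensions 20 through 44, no assumption of greater smoothness, stronger convexity or better conditioning of the objective can restore one, since failure is possible for every $C^2$ function with a strict local minimizer. The decomposition along and orthogonal to the discriminant shows why. The simplex loses its thickness in the direction of descent faster than the square of its width, so its comparisons respond to the curvature of the level surface and never to the slope.

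The results have two limits. First, the starting simplices are special, because the discriminant components of their vertices form an exact geometric progression. We do not claim that failure has positive probability under random starts, or that these runs persist indefinitely in floating-point arithmetic. Second, for quadratics with exactly the standard coefficients, we have proved failure only for $20\le n\le44$, and we do not claim that this range is sharp. In particular, the planar case singled out in [6] is not decided here. The example after Corollary 3.1 shows that any proof of convergence in that case must use the particular values of the coefficients.
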